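\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\title{The Steady State of Decentralized Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Randomly chosen blocking pairs eventually lead every marriage market to a stable matching. We determine what a large market with uniformly random preferences does until then. Start from any matching that is blocked by a positive fraction of all pairs, for instance a stable matching in which a small fraction of couples have separated. With $n$ agents per side, the market reaches one and the same steady state within $O(n^{3/2})$ steps, and it stays there for exponentially many steps. In that state, about one agent in six is unmatched and about one pair in nine blocks. Stability therefore fails even as an approximation. The proof rests on an $H$-theorem: although blocking-pair dynamics can cycle, a relative entropy decreases along their large-market limit.
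\end{abstract}

\section{Introduction}

\subsection{Overview}
What should an observer of a large decentralized matching market expect to see? The standard answer is a stable matching. Its foundation is the theorem of Roth and Vande Vate (1990): if blocking pairs match one after another at random, stability is reached with probability one. Rudov (2024) questions this answer. He constructs markets in which a small perturbation of the stable matching takes exponentially long to repair, and his simulations suggest that random markets behave similarly.

A long convergence time does not settle the question. The market might come close to stability quickly and spend the remaining time on the last few blocking pairs. Stability would then remain a good prediction for welfare analysis and for estimation. If instead the market stays far from stability, a different prediction is needed.

This paper supplies that prediction for markets with uniformly random preferences. We describe a matching by the joint distribution of the percentiles at which partners rank each other. Theorem~\ref{thm:main} shows that this distribution approaches a deterministic limit in polynomial time and remains near it for an exponentially long time. Couples keep forming and separating, but the aggregates do not move. The limit has density proportional to
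\[
\frac{\rho(x)\rho(y)}{x+y},
\]
where $\rho$ solves an integral equation with no parameters. Numerically, about $16.5\%$ of agents are unmatched and about $11\%$ of all firm-worker pairs block. By comparison, a perfect matching chosen without regard to preferences is blocked by $25\%$ of pairs.

The theorem holds simultaneously for all starting matchings that are blocked by a given positive fraction of pairs, and these matchings may depend on the realized preferences. In particular, if a clearinghouse implements any stable matching and one percent of its couples separate, then almost all the other couples separate as well, and the market moves to the steady state.

Theorem~\ref{thm:weights} identifies the steady state for a family of non-uniform dynamics. When the chance that a blocking pair matches is exponential in its surplus, the unmatched share is exactly the same. When unmatched agents search harder than matched ones, that share falls, but the distribution of match quality among couples does not change.

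\subsection{Related Literature}
Knuth (1976) showed that blocking-pair dynamics can cycle, and Roth and Vande Vate (1990) showed that their random version converges. Ackermann et al.\ (2011) and Rudov (2024) prove exponential lower bounds for specially constructed markets. Rudov treats random markets by simulation and points to the combination of random preferences and random dynamics as the obstacle to a proof. An exponential lower bound for random markets is a by-product of Theorem~\ref{thm:main}. We follow Eriksson and H\"aggstr\"om (2008) in measuring instability by the share of pairs that block.

The closest precedent comes from statistical physics. Lage-Castellanos and Mulet (2006) propose related dynamics for the marriage problem, write a mean-field master equation for the joint density of partners' costs, and describe a stationary state that is not a stable matching. The idea of studying such a state through a flow equation should be credited to them. Costa (2021) also derives large-population equations for a model of partner switching. We know of no earlier proof that the flow equation of the Roth--Vande Vate process has a global attractor, or that a market with fixed preferences reaches it from the vicinity of a stable matching.

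Steady states are also central to search theory. Burdett, Imai, and Wright (2004) study partnerships in which both members can keep searching, and Lauermann and N\"oldeke (2014) ask when steady states approach stable matchings as frictions vanish. Our agents are myopic, and there is no entry, exit, or exogenous separation.

Finally, we borrow two classical ideas. One is the approximation of a Markov chain by a differential equation, with exponentially long stays near attractors (Kurtz, 1970; Bena\"im and Weibull, 2003). The other is the use of entropy as a Lyapunov function, as in Boltzmann's $H$-theorem. The usual proof of that theorem relies on reversible collisions, whereas satisfying a blocking pair is irreversible.

\section{The Model}

\subsection{Basic Definitions}
There is a set $F$ of $n$ firms and a set $W$ of $m$ workers, where $n\le m=n+o(n)$. Firm $i$ gives worker $j$ a \emph{score} $x_{ij}$, and worker $j$ gives firm $i$ a score $y_{ij}$. Lower scores are better, and all partners are acceptable. The scores are independent and uniform on $[0,1]$, and they are drawn once and for all. A property holds \emph{with high probability} if its probability over this draw tends to one as $n\to\infty$. With high probability, all scores are within $o(1)$ of the corresponding ranks divided by $n$, so they can be read as percentiles.

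In a matching $\lambda$, an agent's \emph{current score} is the score she gives her partner, or $1$ if she is unmatched. The pair $(i,j)$ \emph{blocks} $\lambda$ if $x_{ij}$ and $y_{ij}$ are below the current scores of $i$ and $j$, respectively. A matching with no blocking pair is \emph{stable}. The \emph{level} of the pair $(i,j)$ is $\max\{x_{ij},y_{ij}\}$.

A \emph{state} is a measure $\nu$ on $[0,1]^2$ of total mass at most one. The state of a matching is
\[
\nu(\lambda)=\frac1n\sum_{(i,j)\in\lambda}\delta_{(x_{ij},y_{ij})},
\]
and $s=1-\nu([0,1]^2)$ is the share of unmatched firms. The distance $d(\nu,\nu')$ is the supremum of $|\int\psi\,d\nu-\int\psi\,d\nu'|$ over functions $\psi:[0,1]^2\to[0,1]$ that are $1$-Lipschitz in the maximum norm. It metrizes weak convergence, and the set of states is compact.

\subsection{Decentralized Process}
Starting from $\lambda_0$, we obtain $\lambda_{k+1}$ from $\lambda_k$ by choosing a blocking pair uniformly at random and matching its members. Their former partners, if any, become unmatched. Each such transition is a \emph{step}. The process stops when it reaches a stable matching.

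\section{One in Six}

The following lemma defines the steady state. All logarithms are natural.

\begin{lemma}\label{lem:rho}
There is a unique bounded probability density $\rho$ on $[0,1]$ such that
\begin{equation}\label{eq:rho}
\rho(x)\ \propto\ \exp\Big(-\int_0^1\log(x+y)\,\rho(y)\,dy\Big).
\end{equation}
The number $s^*=1/(2\rho(0))$ lies in $[0.1,0.25]$, and the measure $\nu^*$ with density
\[
f^*(x,y)=2s^*\,\frac{\rho(x)\rho(y)}{x+y}
\]
has mass $1-s^*$.
\end{lemma}

A numerical solution of \eqref{eq:rho} gives $s^*\approx0.165$. This value is for illustration and plays no role in the proofs.

\begin{theorem}\label{thm:main}
For all $\epsilon,\zeta\in(0,1)$ there are $C,c>0$ such that, with high probability, the market has the following property. Let $\lambda_0$ be any matching with at least $\epsilon n^2$ blocking pairs. Then, with probability at least $1-e^{-cn}$, the process runs for at least $e^{cn}$ steps and
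\[
d\big(\nu(\lambda_k),\nu^*\big)\le\zeta\qquad\text{for all }k\text{ with }\ Cn^{3/2}\le k\le e^{cn}.
\]
If $z\in(0,1]$ and at most $\zeta n/2$ couples of $\lambda_0$ have level at most $z$, then $Cn^{3/2}$ can be replaced by $Cn/z$.
\end{theorem}

An unmatched firm and an unmatched worker always block. The theorem therefore covers every matching obtained from a stable matching by separating a fixed positive fraction of its couples. From the empty matching, $O(n)$ steps suffice.

\begin{corollary}\label{cor:main}
In Theorem~\ref{thm:main}, we may also require that, for all $k$ in the stated range,
\begin{enumerate}[(i)]
\item the share of unmatched firms is within $\zeta$ of $s^*$;
\item the share of firm-worker pairs that block is within $\zeta$ of $(2s^*)^2$;
\item the mean current score of matched agents on each side is within $\zeta$ of $s^*/(1-s^*)$;
\item if $m=n$, at most $\zeta n$ couples of $\lambda_k$ belong to some stable matching.
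\end{enumerate}
\end{corollary}

\subsection{Flows}
For a state $\nu$, let
\[
G(x)=s+\nu\big((x,1]\times[0,1]\big),\qquad H(y)=s+\nu\big([0,1]\times(y,1]\big).
\]
These are the shares of firms and workers who would accept a partner with score $x$ or $y$. Let
\[
g=\int_0^1G=s+\int x\,d\nu,\qquad h=\int_0^1H=s+\int y\,d\nu.
\]
Suppose that each agent meets random members of the other side at unit rate. Couples with scores $(x,y)$ then form at rate $G(x)H(y)$. The firm leaves such a couple at rate $hx$, and the worker leaves at rate $gy$. This suggests the \emph{flow equation}
\begin{equation}\label{eq:flow}
\dot\nu=\mathcal Q(\nu):=G(x)H(y)\,dx\,dy-(hx+gy)\,\nu .
\end{equation}
The product $gh$ is the share of pairs that block. Mass at the origin never moves, so all the states
\[
\nu^a=a\nu^*+(1-a)\delta_{(0,0)},\qquad a\in[0,1],
\]
turn out to be stationary. They attract every solution that has blocking pairs.

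\begin{proposition}\label{prop:flow}
If a solution of \eqref{eq:flow} has $g_0h_0>0$, then $\nu_t\to\nu^a$, where $a=1-\nu_0(\{(0,0)\})$.
\end{proposition}

\subsection{Sketch of the Proof}
The first step is an $H$-theorem. If $\nu$ has density $f$, the relative entropy
\begin{equation}\label{eq:V}
V=\int f\log\frac{f}{f^*}+s\log\frac{s}{s^*}
\end{equation}
decreases along \eqref{eq:flow}. Its rate of decrease per new couple equals a sum of three Kullback--Leibler divergences, minus a correction term. The correction is positive only when one side of the market is less satisfied than the other. We show that the divergences outweigh it even then. The reason is that agents who are unmatched, or who belong to couples in which both partners are dissatisfied, are equally numerous on the two sides.

The second step shows that the finite market follows \eqref{eq:flow} over bounded periods. The current matching depends on the scores in a complicated way, so we use properties of the scores that hold for all matchings at once.

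The third step handles the mass near the origin, which is where stable matchings lie. The flow equation treats this mass as permanent. In the finite market, however, most couples of level $z$ have a member who prefers about $zn$ other partners, some of whom are unmatched. Such couples dissolve at a rate of order $z$, while they form at a total rate of order $z^2$. So as long as many agents are unmatched, the mass near the origin drains away. Conversely, as long as some mass is away from the origin, the $H$-theorem keeps many agents unmatched. The two statements sustain each other for an exponentially long time.

\section{Searching Harder}

Blocking pairs need not be equally likely to match. Let $\alpha,\beta$ be positive continuous functions on $[0,1]$, normalized to have integral one, and let $\gamma>0$. In the \emph{weighted process}, the blocking pair $(i,j)$ is chosen with probability proportional to
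\[
\alpha(x_{ij})\,\beta(y_{ij})\,\gamma^{N_{ij}},
\]
where $N_{ij}\in\{0,1,2\}$ is the number of its unmatched members. Thus $\gamma$ is the search intensity of an unmatched agent relative to a matched one. If payoffs are continuous functions of scores, weights that are exponential in the pair's total payoff have this form. Define the \emph{adjusted scores} $\int_0^{x_{ij}}\alpha$ and $\int_0^{y_{ij}}\beta$.

\begin{theorem}\label{thm:weights}
Theorem~\ref{thm:main} holds for the weighted process, with states computed from adjusted scores and with $\nu^*$ replaced by $\nu^*/(1-s^*+s^*/\gamma)$. In particular, the limiting share of unmatched agents is
\[
\frac{s^*}{s^*+\gamma(1-s^*)},
\]
which does not depend on $\alpha$ or $\beta$, and the limiting distribution of scores among couples does not depend on $\gamma$.
\end{theorem}

The weights $\alpha$ and $\beta$ only relabel scores in the flow equation, and $\gamma$ only changes the length of unmatched spells. Neither stops an abandoned agent from accepting a mediocre partner and later leaving that partner for a better one.

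\section{Discussion}

In a large random market, the order of limits matters. If time goes to infinity first, the outcome is stable. Over long horizons that are polynomial in the market size, the outcome is $\nu^*$. The two predictions also have different comparative statics. One extra worker changes the set of stable matchings drastically (Ashlagi, Kanoria, and Leshno, 2017), but it has no effect on $\nu^*$.

The steady state matters for inference as well. An observer would see persistent unemployment alongside vacancies, although no exogenous shock destroys matches. She would also see dependence between partners' satisfaction, although all preferences are independent.

Several questions remain. Our perturbations involve a positive fraction of agents, so they do not include the separation of a single couple. We do not treat dynamics in which agents choose their best blocking partner. We also do not know whether an $H$-theorem holds when preferences are correlated or when the imbalance is proportional to $n$.

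\appendix
\section*{Appendix A. The Steady State}

\begin{proof}[Proof of Lemma~\ref{lem:rho}, except uniqueness]
Let $b=e^{-3}$. The probability measures $\pi$ on $[0,1]$ with $\pi([b,1])\ge1/2$ form a convex, weakly compact set. For such $\pi$, let $e_\pi(x)=\exp(-\int\log(x+y)\,\pi(dy))$. Then $1/2\le e_\pi(x)\le(bx)^{-1/2}$. The function $k(x)=xe_\pi(x)$ is nondecreasing, and $k(x)\le(2x/b)^{1/2}k(b)$ for $x\le b$. Hence
\[
\int_0^be_\pi\le2\sqrt2\,k(b)\le3k(b)\le\int_b^1e_\pi .
\]
So the map $\pi\mapsto e_\pi/\int e_\pi$ preserves the set, and it is continuous by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point $\rho$. It is decreasing, and $\rho(0)<\infty$ because $\rho(y)=O(y^{-1/2})$ makes $\log y$ integrable.

Let $X,Y$ be independent with density $\rho$, and let $\omega(x)=\E[1/(x+Y)]$. Then $\rho'=-\rho\omega$ on $(0,1]$, so
\[
\rho(1)=\int_0^1(x\rho)'\,dx=1-\E\frac{X}{X+Y}=\frac12 .
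\]
It follows that
\[
G^*(x):=s^*+\int_x^1\!\!\int_0^1f^*=s^*+2s^*\big(\rho(x)-\tfrac12\big)=2s^*\rho(x).
\]
Thus $G^*(0)=1$, which says that $\nu^*$ has mass $1-s^*$. Moreover $g^*=h^*=2s^*$, $\int xf^*=s^*$, and $\mathcal Q(\nu^a)=a^2\mathcal Q(\nu^*)=0$.

Since $x\omega(x)$ is increasing, $\log(2\sqrt x\rho(x))$ is concave in $\log x$. It vanishes at $x=1$. So the density $\rho$ lies below the density $1/(2\sqrt x)$ up to some point and above it afterwards. Therefore
\begin{equation}\label{eq:order}
y\le\Pr(Y\le y)\le\sqrt y,
\end{equation}
where the first inequality holds because $\rho$ decreases. Finally, $\log(1/s^*)=\E\log(1+1/Y)$. By \eqref{eq:order}, this lies between $\log4$ and $\log2+\pi/2<\log10$.
\end{proof}

We fix this solution $\rho$ and prove its uniqueness at the end of Appendix B. The $H$-theorem needs one quantitative fact about it.

\begin{lemma}\label{lem:p}
For $x\in(0,1)$, let $p(x)=\nu^*\big((x,1]\times[0,x]\big)/G^*(x)$. Then $p(x)\le4/9$.
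\end{lemma}

\begin{proof}
Fix $x$ and let $v=\sqrt x$. Write $\omega=\omega_-+\omega_+$, where $\omega_-(t)=\E[\mathbf 1_{Y\le x}/(t+Y)]$. Then
\[
p(x)=\int_x^1\omega_-(t)\exp\Big(-\int_x^t\omega\Big)dt .
\]
Let $\Lambda=\int_x^1\omega_-$. If $\omega\ge\kappa\omega_-$ on $[x,1]$, then $p(x)\le(1-e^{-\kappa\Lambda})/\kappa$. By \eqref{eq:order},
\[
\Lambda=\E\Big[\mathbf 1_{Y\le x}\log\frac{1+Y}{x+Y}\Big]\le\int_0^v\log\frac{1+t^2}{v^2+t^2}\,dt\le\ell(v):=v\Big(2\log\frac1v-0.26+\frac{v^2}3\Big),
\]
because $\int_0^1\log(1+t^2)\,dt=\log2-2+\pi/2>0.26$. The function $\ell$ is concave on $(0,1)$, and
\[
\ell(0.19)<0.585,\quad\ell(0.53)<0.585,\quad0.658<\ell(\tfrac13)<0.659,\quad0<\ell'(\tfrac13)<0.05 .
\]
If $v\notin[0.19,0.53]$, then $\Lambda<0.585<\log(9/5)$, and $\kappa=1$ gives the claim.

If $v\in[0.19,0.53]$, the tangent at $1/3$ gives $\Lambda\le0.67$. By \eqref{eq:order}, $\omega_-(x)\le\pi/(4v)$. Since $\rho$ decreases, $\E[Y\mid Y>x]\le(1+x)/2$, so Jensen's inequality gives $\omega_+(x)\ge2(1-v)/(1+3v^2)$. The concave function $24v(1-v)-\pi(1+3v^2)$ is positive at $0.19$ and $0.53$. Hence $3\omega_+(x)\ge\omega_-(x)$. For $t\ge x$, the ratio $(x+y)/(t+y)$ is nondecreasing in $y$, so
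\[
\frac{\omega_-(t)}{\omega_-(x)}\le\frac{2x}{t+x}\le\frac{\omega_+(t)}{\omega_+(x)} .
\]
We may therefore take $\kappa=4/3$, and $p(x)\le\frac34(1-e^{-2.68/3})<0.4431<4/9$.
\end{proof}

\section*{Appendix B. The $H$-Theorem and Proof of Proposition~\ref{prop:flow}}

We write $\KL$ for Kullback--Leibler divergence. We use its chain rule, Pinsker's inequality $\KL(P\|R)\ge\frac12\|P-R\|_1^2$, and the variational bound $\KL(P\|R)\ge\E_P\psi-\log\E_Re^\psi$.

\begin{lemma}\label{lem:H}
Let $s>0$, and let $f$ be a function on $[0,1]^2$ that lies between two positive constants, with no condition on $s+\int f$. Define $G,H,g,h$ from $(f,s)$. Let $u=s/s^*$ and $\chi=f/(uf^*)$, and define $D=D(f,s)$ by
\[
gh\,D=\int(hx+gy)f\log\chi-\int G(x)H(y)\log\chi .
\]
Then $D\ge0$, and $\int(x+y)|f-uf^*|\le C_0(g+h)\sqrt D$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
\emph{Step 1: an identity.} Let $\theta_F=s/g$ and $\theta_W=s/h$. Let $P_F$ be the joint law of the old situation $\xi\in[0,1]^2\cup\{\emptyset\}$ and the new score $X$ of a firm that rematches:
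\[
P_F(\xi=\emptyset,\,X\in dx)=\frac sg\,dx,\qquad
P_F(\xi\in dx'dy',\,X\in dx)=\frac{f(x',y')}{g}\mathbf 1_{x<x'}\,dx'dy'dx .
\]
Then $X$ has density $G/g$. Define $P_F^*$ in the same way from $(f^*,s^*)$; under it, $X$ has density $\rho$. With $\chi(\emptyset)=1$, we have $dP_F/dP_F^*=2\theta_F\chi(\xi)$.

Let $R_F$ be the law under which $X$ has density $G/g$ and $\xi$ is drawn from $P_F^*(\cdot\mid X)$. By the chain rule,
\[
\Gamma_F:=\KL(P_F\|R_F)=\log(2\theta_F)+\frac1g\int xf\log\chi-\KL(G/g\,\|\,\rho).
\]
Define $P_W$, $P_W^*$, $R_W$, $\Gamma_W$ for workers, using $\mathbf 1_{x<y'}$ and $h$. Let $\Gamma=\Gamma_F+\Gamma_W$.

Consider the probability densities $\Pi=G(x)H(y)/(gh)$ and $Q=(x+y)f/(g+h-2s)$. Since $\chi=\frac{g+h-2s}{2s}\cdot\frac{Q}{\rho(x)\rho(y)}$,
\[
\int\Pi\log\chi=\log\frac{g+h-2s}{2s}+\KL(G/g\,\|\,\rho)+\KL(H/h\,\|\,\rho)-\KL(\Pi\|Q).
\]
All terms are finite. Combining these formulas gives
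\begin{equation}\label{eq:identity}
D=\Gamma+\KL(\Pi\|Q)-L,\qquad L=\log\big(1+(1-2\theta_F)(2\theta_W-1)\big).
\end{equation}
We claim that $D\ge\Gamma/100$. This is clear if $L\le0$. Otherwise, by symmetry, we may assume $\theta_F<1/2<\theta_W<1$.

\medskip\noindent\emph{Step 2: the case $\theta_W\ge3/4$.} Let $w=y/(x+y)$. The density $H/h$ is at least $\theta_W$, the density $G/g$ is decreasing, and $w$ is decreasing in $x$. Hence $\E_\Pi w\ge\theta_W\iint w\,dx\,dy=\theta_W/2$. Also
\[
\E_Qw=2\theta_F(1-\theta_W)e^{-L},\qquad\E_Q(1-w)=2\theta_W(1-\theta_F)e^{-L}.
\]
Let $\kappa=\theta_W/(1-\theta_W)$. By convexity, $\E_Q\kappa^w\le\E_Q(1-w+\kappa w)=2\theta_We^{-L}$. The variational bound with $\psi=w\log\kappa$ gives
\[
\KL(\Pi\|Q)-L\ge\frac{\theta_W}2\log\frac{\theta_W}{1-\theta_W}-\log(2\theta_W).
\]
The right side is increasing on $[3/4,1)$. At $3/4$ it equals $\frac38\log3-\log\frac32>0$. So $D\ge\Gamma$.

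\medskip\noindent\emph{Step 3: the case $\theta_W<3/4$.} Let $r=h/g=\theta_F/\theta_W<1$. Let $\mathcal E$ be the event that $\xi=\emptyset$ or both coordinates of $\xi$ exceed $X$. With $A(x)=s+\int_{(x,1]^2}f$,
\[
P_F(\mathcal E,\,X\in dx)=A(x)\,dx/g,\qquad P_W(\mathcal E,\,X\in dx)=A(x)\,dx/h .
\]
Since $f^*$ is symmetric, $P_F^*(\mathcal E\mid X)=P_W^*(\mathcal E\mid X)=1-p(X)$. By Lemma~\ref{lem:p}, the variable $\frac59\mathbf 1_{\mathcal E}/(1-p(X))$ takes values in $[0,1]$. Its mean is $5/9$ under both $R_F$ and $R_W$. If its mean under $P_W$ is $b$, then its mean under $P_F$ is $rb$. Pinsker's inequality and minimization over $b$ give
\[
\Gamma\ge2\big(rb-\tfrac59\big)^2+2\big(b-\tfrac59\big)^2\ge\tfrac{50}{81}\,q,\qquad q=\frac{(1-r)^2}{1+r^2}.
\]

We now show that $L\le0.61q$. The concave quadratic $\theta\mapsto(1-2r\theta)(2\theta-1)$ peaks at $\theta=(1+r)/(4r)$, with value $(1-r)^2/(4r)=q/(2-2q)$.

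If $r\ge1/2$, then $q\le1/5$ and $L\le\log\frac{1-q/2}{1-q}$. This bound is convex in $q$ and vanishes at $0$. So it is at most $5q\log\frac98<0.61q$.

If $r<1/2$, the peak lies beyond $3/4$, so $L\le\log(\frac32-\frac34r)$. The function $0.61q-\log(\frac32-\frac34r)$ is convex in $r\in[0,\frac12]$. At $r=0.45$, its value exceeds $0.0028$ and its derivative lies in $(-0.03,0)$. Its tangent there is positive on $[0,\frac12]$, and hence so is the function.

Thus $L\le0.61\cdot\frac{81}{50}\Gamma\le0.99\,\Gamma$, and \eqref{eq:identity} proves the claim.

\medskip\noindent\emph{Step 4: distance from the steady state.} Let $\bar\chi=G/(2s\rho)$, so that $dR_F/dP_F^*=2\theta_F\bar\chi(X)$. Write $\E^*$ for expectation under $P_F^*$. Pinsker's inequality gives $2\theta_F\E^*|\chi(\xi)-\bar\chi(X)|\le\sqrt{2\Gamma_F}$. Since $P_F^*(\xi=\emptyset\mid X)=1/(2\rho(X))\ge s^*$, we also have $s^*\E^*|1-\bar\chi(X)|\le\E^*|\chi(\xi)-\bar\chi(X)|$. Therefore
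\[
\frac1g\int x|f-uf^*|=2\theta_F\,\E^*|\chi(\xi)-1|\le\Big(1+\frac1{s^*}\Big)\sqrt{2\Gamma_F}.
\]
Adding the corresponding bound for workers completes the proof.
\end{proof}

\paragraph{Solutions of the flow equation.}
The map $\mathcal Q$ is bounded and Lipschitz in total variation on the set of states, and $\nu+\tau\mathcal Q(\nu)$ is a state for $0\le\tau\le1/2$. So each initial state has a unique solution, the limit of the Euler scheme. For continuous $\psi$, the map $\nu\mapsto\int\psi\,d\mathcal Q(\nu)$ is $d$-continuous, because weak convergence implies convergence of $G$ and $H$ almost everywhere. A $d$-continuous path that satisfies the time-integrated equation against every continuous $\psi$ is Lipschitz in total variation, and hence is a solution. By the Arzel\`a--Ascoli theorem and uniqueness, solutions depend $d$-continuously on the initial state, uniformly over bounded periods.

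Along a solution, $\dot s=gh-s(g+h)$, $\dot g\ge-g$, and $\dot h\ge-h$. Suppose that $g_0h_0>0$. Then
\[
c_t:=\min_{r\le t}\min\{g_r,h_r\}>0,
\]
and $s_t>0$ for $t>0$. Split $\nu_t$ into the surviving initial couples,
\[
\nu_t^\circ=\exp\Big(-\int_0^t(h_rx+g_ry)\,dr\Big)\nu_0,
\]
and the couples formed later, which have density
\[
f_t(x,y)=\int_0^tG_r(x)H_r(y)\exp\Big(-\int_r^t(h_{r'}x+g_{r'}y)\,dr'\Big)dr .
\]
Locally uniformly in $t>0$, the function $f_t$ lies between two positive constants. Since $f_t\le1/(c_t(x+y))$ and $\rho\ge1/2$,
\begin{equation}\label{eq:sup}
f_t/f^*\le2/(s^*c_t).
\end{equation}
Let $a_t=s_t+\int f_t$, $g^\circ=\int x\,d\nu^\circ$, and $h^\circ=\int y\,d\nu^\circ$. Then $\dot a=hg^\circ+gh^\circ\ge0$. Define $V_t$ by \eqref{eq:V} from $(f_t,s_t)$, and let $D_t=D(f_t,s_t)$. We claim that, for $t>0$ and an absolute constant $C_1$,
\begin{equation}\label{eq:dV}
\dot V\le-s^2D+\dot a\,\big(\log(1/c_t)+C_1\big).
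\end{equation}

To see this, let $\bar G,\bar H,\bar g,\bar h$ be computed from $(f_t,s_t)$ alone. The bounds on $f_t$ justify differentiation under the integral, which gives $\dot V=\int\dot f\log\chi+\dot a(1+\log u)$. Here
\[
\int\dot f\log\chi=-\bar g\bar hD+\int(GH-\bar G\bar H)\log\chi-h^\circ\!\int xf\log\chi-g^\circ\!\int yf\log\chi .
\]
The function $GH-\bar G\bar H$ is nonnegative and has integral $\dot a-g^\circ h^\circ$. Since $\chi\log\chi\ge-1$, both $\int xf\log\chi$ and $\int yf\log\chi$ are at least $-s$. Using \eqref{eq:sup},
\[
\dot V\le-\bar g\bar hD+\dot a\log\frac2{s^*c_t}+g^\circ h^\circ\log u+s(g^\circ+h^\circ)+\dot a .
\]
Now \eqref{eq:dV} follows from $\bar g,\bar h\ge s$, $u\le1/s^*$, $g^\circ h^\circ\le\dot a$, and $s(g^\circ+h^\circ)\le\dot a$.

\begin{lemma}\label{lem:uniform}
For all $\sigma,\eta>0$ there is an integer $T$ with the following property. If $t\ge T$ and a solution has $s\ge\sigma$ on $[0,t]$, then $d(\nu_t,\nu^{a_t})\le\eta$.
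\end{lemma}

\begin{proof}
Let $C_\sigma$ denote constants that depend only on $\sigma$. As long as $s\ge\sigma$, we have $a_t,c_t\ge\sigma$ and
\begin{equation}\label{eq:old}
\dot a_t\le\int(x+y)\,d\nu_t^\circ\le\sup_{z\ge0}ze^{-\sigma tz}\le\frac1{\sigma t}.
\end{equation}
Let $U=V-a\log a$. This is $a$ times the divergence of $(f,s)/a$ from $(f^*,s^*)$. By \eqref{eq:sup} and the inequality $\log z\le z-1$,
\[
0\le U\le C_\sigma\big(\|f-af^*\|_1+|u-a|\big).
\]
Since $a-u=\int(f-uf^*)$, we get $U\le C_\sigma\|f-uf^*\|_1$. In particular, $U$ is bounded. By \eqref{eq:sup} and Lemma~\ref{lem:H}, for every $z>0$,
\[
\|f-uf^*\|_1\le C_\sigma\,\nu^*(\{x+y\le z\})+2C_0\sqrt D/z .
\]
So for each $\eta'>0$ there is $\kappa=\kappa(\sigma,\eta')>0$ such that $U\ge\eta'$ implies $D\ge\kappa$.

By \eqref{eq:dV} and \eqref{eq:old}, $\dot U\le-\sigma^2D+C_\sigma/t$. After a time that depends only on $\sigma$ and $\eta'$, the function $U$ thus falls at rate at least $\sigma^2\kappa/2$ whenever $U\ge\eta'$. After a further bounded time, it stays at most $\eta'$. Pinsker's inequality then gives $\|f-af^*\|_1\le\sqrt{2\eta'}$, and \eqref{eq:old} gives $d(\nu_t^\circ,(1-a)\delta_{(0,0)})\le1/(\sigma t)$.
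\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flow}]
We first show that $c_t$ is bounded away from zero. By \eqref{eq:order}, $\omega(x)\le\pi/(2\sqrt x)$. So the strip $\{x\le z\}$ has $\nu^*$-mass $1-G^*(z)\le\int_0^z\omega\le\pi\sqrt z$.

Let $t\ge1$, so that $a_t\ge a_1>0$, and put $z=2g_t/a_1$. If $z<1$, Markov's inequality shows that $f_t$ has mass at least $a_1/2$ on this strip. The log-sum inequality then gives $V_t\ge\frac{a_1}2\log\frac1{\pi\sqrt z}-1$. This also holds if $z\ge1$, because $V_t\ge-1$. The same argument applies to $h_t$. Hence, for a constant $C_2$ that depends on $a_1$,
\[
V_t\ge\frac{a_1}4\log\frac1{\min\{g_t,h_t\}}-C_2 .
\]
Choose $t_0\ge1$ such that $a$ increases by at most $a_1/8$ after $t_0$. By \eqref{eq:dV}, for $t\ge t_0$,
\[
V_t\le V_{t_0}+\frac{a_1}8\Big(\log\frac1{c_t}+C_1\Big).
\]
If $c_t\to0$, these bounds contradict each other at large times with $\min\{g_t,h_t\}=c_t$.

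So $gh$ is bounded away from zero, and $\dot s\ge gh-2s$ gives $\inf_{t\ge1}s_t>0$. Apply Lemma~\ref{lem:uniform} to the solution restarted at time $1$. The mass of its surviving initial couples tends to $\nu_1(\{(0,0)\})=\nu_0(\{(0,0)\})$, which proves the proposition.
\end{proof}

Any other bounded solution of \eqref{eq:rho} would give, by the calculation in Appendix A, a stationary state with $gh>0$ and no atom at the origin. By Proposition~\ref{prop:flow}, that state is $\nu^*$. Since $\rho=G^*/g^*$, this proves the uniqueness in Lemma~\ref{lem:rho}.

\section*{Appendix C. Proof of Theorems~\ref{thm:main} and~\ref{thm:weights}}

Call $z$ \emph{dyadic} if $z\in\{1,\frac12,\frac14,\dots\}$. A market is \emph{typical} if it has the following properties.
\begin{enumerate}[(M1)]
\item For all $S\subseteq F$, $S'\subseteq W$, and $x,y\in[0,1]$, the number of pairs in $S\times S'$ with $x_{ij}\le x$ and $y_{ij}\le y$ is within $n^{5/3}$ of $xy|S||S'|$.
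\item For each dyadic $z\ge n^{-2/3}$, at most $2nmz^2$ pairs have level at most $z$.
\item For each dyadic $z\ge n^{-2/3}$ and each set $S$ of at least $n/\log n$ agents on one side, all but $n^{3/4}$ agents on the other side give a score of at most $z$ to at least $z|S|/2$ members of $S$.
\end{enumerate}

The market is typical with high probability. For (M1), round $x$ and $y$ to multiples of $1/n$. Hoeffding's inequality bounds each of the $e^{O(n)}$ failure probabilities by $e^{-\Omega(n^{4/3})}$. Property (M2) is a Chernoff bound. For (M3), given $z$ and $S$, agents fail independently, each with probability at most $e^{-z|S|/8}$. So more than $n^{3/4}$ of them fail with probability at most $2^m\exp(-n^{13/12}/(8\log n))$, which allows a union bound over $z$ and $S$. From now on, the market is fixed and typical.

We slow the process down as follows. At each \emph{tick}, draw one of the $nm$ pairs uniformly, and match it if it blocks. The ticks at which the matching changes are the steps of the original process. Let $\nu_t^n$ be the state after $\lfloor mt\rfloor$ ticks, and let $s_t^n$ be its unmatched share. Write $B_z=[0,z]^2$.

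\begin{lemma}\label{lem:shadow}
For all $T,\eta>0$ there is $c>0$ such that, for large $n$ and any starting matching, the following holds with probability at least $1-e^{-cn}$. Some solution of \eqref{eq:flow} satisfies $d(\nu_t^n,\nu_t)\le\eta$ for all $t\le T$.
\end{lemma}

\begin{proof}
Fix a continuous $\psi$ and a matching with state $\nu$. Let $x_i$ and $y_j$ be the current scores. Let $\psi_i$ and $\psi'_j$ be the values of $\psi$ at the couples of firm $i$ and worker $j$, taken to be zero for unmatched agents. The expected change in $\int\psi\,d\nu$ during one tick is
\[
\frac1m\cdot\frac1{n^2}\sum_{i,j}\mathbf 1\{x_{ij}<x_i,\ y_{ij}<y_j\}\big(\psi(x_{ij},y_{ij})-\psi_i-\psi'_j\big).
\]
Round $x_i,y_j,\psi_i,\psi'_j$ to a fine grid, which splits each side into boundedly many groups, and approximate $\psi$ by a step function. By (M1), each summand may be replaced by
\[
\int_0^{x_i}\!\!\int_0^{y_j}\psi-x_iy_j(\psi_i+\psi_j'),
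\]
with total error $o(n^2)$, uniformly over matchings. So the expected change is $\frac1m(\int\psi\,d\mathcal Q(\nu)+o(1))$. The same argument shows that
\begin{equation}\label{eq:block}
\text{the number of blocking pairs is }(gh+o(1))n^2 .
\end{equation}

Let $\psi^{(1)},\psi^{(2)},\dots$ be dense in the continuous functions, and fix $N$. One tick changes $\int\psi\,d\nu$ by $O(1/n)$. By Azuma's inequality, with probability $1-e^{-\Omega(n)}$, the path $\nu^n$ satisfies the time-integrated equation on $[0,T]$ against $\psi^{(1)},\dots,\psi^{(N)}$ with error at most $1/N$. Any sequence of paths with this property for $N\to\infty$ is asymptotically equicontinuous. It therefore has a subsequence that converges uniformly, and the limit is a solution. So for a large enough $N$, every path with this property is within $\eta$ of a solution.
\end{proof}

\begin{lemma}\label{lem:melt}
Fix $\sigma\in(0,1)$ and a dyadic $\delta$, and let $n$ be large. Let $z_0\in(0,\delta]$, and let $t$ be a multiple of $1/m$. Suppose that $z_0=\delta$ or $t\ge12\log(1/\delta)/(\sigma z_0)$. Then, from any starting matching, with probability at least $1-e^{-\delta n}$, either $s^n<\sigma$ at some time before $t$, or
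\[
\nu_t^n(B_\delta)\le\nu_0^n(B_{z_0})+100\,\delta/\sigma .
\]
\end{lemma}

\begin{proof}
For dyadic $z$ with $2n^{-2/3}\le z\le\delta$, \emph{shell $z$} consists of the pairs with level in $(z/2,z]$. By (M2), only $o(n)$ pairs lie below all shells. Call a current couple \emph{tracked} if it lies in a shell, unless it has level at most $z_0$ and has existed since the start. It suffices to bound the number of tracked couples at tick $K=mt$ by $99\delta n/\sigma$.

At tick $k$, give a tracked couple in shell $z$ the weight $w_k(z)=(1-\frac{\sigma z}{12m})^{K-k}$, and let $\Phi_k$ be the total weight. Then $\Phi_K$ is the number of tracked couples, and $\Phi_0\le\delta n$ under either hypothesis on $z_0$.

Suppose that at least $\sigma n$ firms, and hence workers, are unmatched at tick $k$. Every couple in shell $z$ has a member whose current score exceeds $z/2$. By (M3), apart from at most $2n^{3/4}$ \emph{exceptional} couples per shell, this member blocks with at least $\sigma zn/4$ unmatched agents. The couple then separates at the next tick with probability at least $\sigma z/(4m)$.

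Let $I\le1$ and $O\le2$ be the weights created and destroyed at the next tick, measured by $w_{k+1}$. Then
\[
\Phi_{k+1}-\Phi_k=\sum_{\text{tracked at }k}(w_{k+1}-w_k)+I-O,\qquad e^{I-O}\le1+2I-O/3 .
\]
Since $w_{k+1}-w_k=\frac{\sigma z}{12m}w_{k+1}$, the conditional mean of $O/3$ is at least the contribution of the non-exceptional couples to the sum. By (M2), the conditional mean of $I$ is at most $\sum_z2z^2w_{k+1}(z)$. Hence
\[
\log\E\big[e^{\Phi_{k+1}-\Phi_k}\mid\text{past}\big]\le\sum_z\Big(4z^2w_{k+1}(z)+2n^{3/4}\big(w_{k+1}(z)-w_k(z)\big)\Big).
\]
Summed over $k<K$, the right side is at most $\sum_z(48mz/\sigma+2n^{3/4})\le96\delta n/\sigma+o(n)$. So
\[
\E\big[e^{\Phi_K}\,;\ s^n\ge\sigma\text{ before }t\big]\le\exp\big(\delta n+96\delta n/\sigma+o(n)\big),
\]
and Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With high probability, at most $\zeta n/2$ pairs have level at most $\sqrt{\zeta/(4n)}$. So it suffices to prove the version with $Cn/z$. We use the following consequence of the definition of $d$, valid for $b\ge0$ and $\delta\in(0,1]$:
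\begin{equation}\label{eq:box}
\nu(B_b)\le\nu'(B_{b+\delta})+d(\nu,\nu')/\delta .
\end{equation}

\noindent\emph{Step 1: constants.} Let $\sigma=\epsilon s^*/16$. Choose a dyadic $\delta$ with $100\delta/\sigma\le\min\{\epsilon,\zeta\}/8$ and $\nu^*(B_{2\delta})\le1/4$. Let $\eta=\delta s^*\min\{\epsilon,\zeta\}/100$. Take $T$ from Lemma~\ref{lem:uniform} for $\sigma/2$ and $\eta$.

Let $\mathcal K$ be the compact set of states with $gh\ge\epsilon/2$. By Proposition~\ref{prop:flow}, a solution starting in $\mathcal K$ converges to some $\nu^a$ with $a\ge g_0\ge\epsilon/2$. So there is an integer $t_1$ with
\begin{equation}\label{eq:start}
s_t>2\sigma\ \text{ on }[t_1,t_1+T],\qquad\nu_{t_1}(B_{2\delta})<1-\epsilon/3 .
\end{equation}
For fixed $t_1$, these conditions hold on an open set of initial states. By compactness, we can always take $t_1\le T_0$ for a constant $T_0$. Choose a dyadic $z_1\le\delta$ with $z_1^2T_0\le\zeta/64$.

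\medskip\noindent\emph{Step 2: a likely event.} For small $c'>0$, a union bound shows that the following hold together with probability $1-e^{-\Omega(n)}$.
\begin{enumerate}[(a)]
\item The conclusion of Lemma~\ref{lem:shadow}, with horizon $T_0+T$ and accuracy $\eta$, holds from every starting tick up to time $e^{c'n}$.
\item The conclusion of Lemma~\ref{lem:melt} holds for $z_0=\delta$ and for $z_0=z_1z$, between all pairs of ticks up to time $e^{c'n}$ to which it applies.
\item Before time $T_0$, at most $\zeta n/8$ ticks draw a pair of level at most $z_1$.
\end{enumerate}
For (c), the number of such ticks is binomial with mean at most $\zeta m/32$, by (M2). We work on this event and consider times up to $e^{c'n}$.

\medskip\noindent\emph{Step 3: many agents remain unmatched.} By \eqref{eq:block}, the solution that approximates the process from time $0$ starts in $\mathcal K$. By \eqref{eq:start} and \eqref{eq:box}, there is $t_1\le T_0$ such that $s^n\ge\sigma$ on $[t_1,t_1+T]$ and $\nu_{t_1}^n(B_\delta)\le1-\epsilon/4$.

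Consider any tick time $t\ge t_1+T$ such that $s^n\ge\sigma$ on $[t_1,t)$. The solution that approximates the process on $[t-T,t]$ has $s\ge\sigma/2$. By Lemma~\ref{lem:uniform} and \eqref{eq:box}, there is $a\in[0,1]$ with
\begin{equation}\label{eq:near}
d(\nu_t^n,\nu^a)\le2\eta,\qquad1-a\le\nu_t^n(B_\delta)+2\eta/\delta .
\end{equation}
Lemma~\ref{lem:melt}, started at $t_1$ with $z_0=\delta$, gives $\nu_t^n(B_\delta)\le1-\epsilon/8$. Therefore
\[
s_t^n\ge as^*-2\eta\ge(\epsilon/8-2\eta/\delta)s^*-2\eta>\sigma .
\]
By induction over ticks, $s^n\ge\sigma$ from $t_1$ onward, and \eqref{eq:near} holds from $t_1+T$ onward.

\medskip\noindent\emph{Step 4: the mass near the origin disappears.} By (c) and the assumption on $z$, we have $\nu_{t_1}^n(B_{z_1z})\le5\zeta/8$. Let
\[
t\ge T_0+T+\frac{12\log(1/\delta)}{\sigma z_1z}.
\]
Lemma~\ref{lem:melt}, started at $t_1$ with $z_0=z_1z$, gives $\nu_t^n(B_\delta)\le3\zeta/4$. By \eqref{eq:near},
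\[
d(\nu_t^n,\nu^*)\le2\eta+(1-a)\le\zeta .
\]

\noindent\emph{Step 5: from ticks to steps.} Step $k$ occurs no earlier than time $k/m$. So for a suitable $C$, every step $k\ge Cn/z$ comes after the threshold in Step~4. While $s^n\ge\sigma$, each tick is a step with conditional probability at least $\sigma^2$. After decreasing $c'$ if necessary, with probability $1-e^{-\Omega(n)}$ every unit interval between $T_0$ and $e^{c'n}$ therefore contains a step. For small $c>0$, the first $e^{cn}$ steps then all occur before time $e^{c'n}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply Theorem~\ref{thm:main} with a smaller value of $\zeta$. Parts (i)--(iii) follow from \eqref{eq:block}, $g^*=h^*=2s^*$, and $\int xf^*=\int yf^*=s^*$. For (iv), Pittel (1989) shows that when $m=n$, the sum over firms of the rank of their worst stable partner is asymptotic to $n^2/\log n$ in probability. So for each fixed $b>0$, all but $o(n)$ firms give every one of their stable partners a score below $b$. The $\nu^*$-mass of $\{x\le b\}$ tends to zero with $b$, which gives the claim.
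\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let the integer $\bar w$ bound all weights. At each tick, match the drawn pair, if it blocks, with probability equal to its weight divided by $\bar w$. Let one unit of time consist of $\bar wm$ ticks. In adjusted scores, $\alpha(x)\beta(y)\,dx\,dy$ is Lebesgue measure. So the proof of Lemma~\ref{lem:shadow} again yields \eqref{eq:flow}, now with $\gamma s$ in place of $s$ in the definitions of $G,H,g,h$. In particular, $\dot s=gh-\gamma s(g+h)$.

Let $Z=1-s^*+s^*/\gamma$. The state $\nu^*/Z$ is stationary, and its unmatched share is $s^*/(\gamma Z)$. Define $V$ and $u$ relative to this state. The ratio $\chi$ becomes $s^*f/(\gamma sf^*)$, which is the ratio in Lemma~\ref{lem:H} for the pair $(f,\gamma s)$. That lemma places no condition on total mass, so it applies. Hence \eqref{eq:dV} holds with $(\gamma s)^2D(f,\gamma s)$ in place of $s^2D$ and a constant that depends on $\gamma$. The rest of Appendix B changes only by constants, since $\gamma s\le G,H\le\max\{1,\gamma\}$.

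In Appendix C, a drawn blocking pair is now matched with probability bounded away from zero. Adjusted and original scores agree up to constant factors, and so do $gh$ and the share of blocking pairs, up to $o(1)$. Lemma~\ref{lem:melt} and the proof of Theorem~\ref{thm:main} therefore also change only by constants.
\end{proof}

\end{document}
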